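\documentclass[reprint,amsmath,amssymb,aps]{revtex4-1}
\newcommand{\ket}[1]{\left|#1\right\rangle}
\newcommand{\bra}[1]{\left\langle#1\right|}
\newcommand{\C}{\mathcal{C}}
\newcommand{\dg}{\dagger}

\begin{document}

\title{Perfect Aharonov-Bohm cages of any number of bosons in a Creutz ladder}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine, for every particle number $N$ and every flux, which states of a Bose-Hubbard Creutz ladder are perfectly caged for arbitrary interaction strength $U$. If the flux is not a multiple of $\pi$, no state is caged at any $U\neq0$, so the doublon and trion cages predicted there at strong coupling always leak. At flux $\pi$, a state is caged for infinitely many $U$ if and only if no plaquette holds two bosons. For $N\le3$ a single nonzero $U$ is enough to impose this condition. This fails for $N=4$: at $U=6J$, with $J$ the tunneling rate, we find an exact eigenstate in which two unpaired bosons trap a mobile pair. We also solve the sector that is caged for all $U$, obtaining its spectrum, exact many-body caging dynamics, and an edge mode of energy $U/2$ that persists for $|U|<8J$.
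\end{abstract}

\maketitle

\section{Introduction}

In some lattices threaded by a magnetic flux, destructive interference confines a particle to a few sites for all times. This effect is known as Aharonov-Bohm caging \cite{Vidal98}, and the Creutz ladder \cite{Creutz} is one of its simplest settings. Interactions can change it in two opposite ways. They let pairs leave the cages \cite{Vidal00}, although local parity symmetries keep unpaired particles in place \cite{Doucot,Tovmasyan}. They also create bound states that feel a multiple of the flux, and whose strong-coupling models have cages even when single particles are mobile \cite{Zurita,NicolauRings,Pelegri}.

Two works are closest to ours. Pelegr\'i, Flannigan and Daley \cite{Pelegri} identified a two-boson state of the Creutz ladder that is perfectly caged for arbitrary interaction strength, found exact two-body edge states, and gave numerical evidence of approximate many-body caging. Danieli \textit{et al.} \cite{Danieli} constructed compact interacting states of two and three bosons in a family of flat-band lattices, and proposed an inductive extension to more particles. Both give examples of caged states. Neither determines whether there are others, and conservation laws do not settle this, because interference might confine pairs that every symmetry allows to escape.

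Here we prove a necessary and sufficient condition for caging at arbitrary interaction strength, for any particle number and any flux. Sufficiency follows directly from the known parities, and our main contribution is necessity. At flux $\pi$ the difficulty is that an unpaired boson totally reflects pairs in one scattering channel. We show that such mirrors can confine a given state only at finitely many interaction strengths, and that they do so in an explicit four-boson example. We also extend the exact two-body spectra and edge states of Ref.~\cite{Pelegri} to all particle numbers.

In Sec.~\ref{bound} we introduce the model and obtain its exact bound and edge states. In Sec.~\ref{caging} we classify the caged states and discuss their dynamics, and Sec.~\ref{concl} contains our conclusions. The two longer proofs are in the appendices.

\section{$N$-body bound states}\label{bound}

We use the Hamiltonian of Ref.~\cite{Pelegri},
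\begin{align}
H={}&J\sum_j\big(a_j^\dg b_{j+1}+b_j^\dg a_{j+1}+e^{i\theta}a_j^\dg a_{j+1}\nonumber\\
&\qquad+e^{-i\theta}b_j^\dg b_{j+1}+\mathrm{h.c.}\big)\nonumber\\
&+\frac U2\sum_j\big(a_j^{\dg2}a_j^2+b_j^{\dg2}b_j^2\big),\label{H}
\end{align}
with $J>0$, flux $2\theta$ per plaquette and no cutoff on occupations. The ladder is infinite unless stated otherwise, and we write $g=U/4$. On each rung we define orthonormal modes $p,r$ and a combination $q$,
\begin{align}
p_j^\dg&=(e^{i\theta/2}a_j^\dg+e^{-i\theta/2}b_j^\dg)/\sqrt2,\nonumber\\
r_j^\dg&=-i(e^{i\theta/2}a_j^\dg-e^{-i\theta/2}b_j^\dg)/\sqrt2,\nonumber\\
q_j&=\cos\theta\,p_j+\sin\theta\,r_j.
\end{align}
With $A_j=p_j^2-r_j^2$ and $B_j=2p_jr_j$, we have $H=H_J+gV$, where
\begin{align}
H_J&=2J\sum_j(p_j^\dg q_{j+1}+\mathrm{h.c.}),\nonumber\\
V&=\sum_j(A_j^\dg A_j+B_j^\dg B_j).\label{Hrot}
\end{align}

\subsection{Flat-band limit}

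For $\theta=\pi/2$ we have $q_j=r_j$, and $\theta=3\pi/2$ differs only by the sign of $r_j$. The tunneling then splits into dimers $(p_j,q_{j+1})$. We call this dimer plaquette $j$ and denote its particle number by $N_j$. The interaction becomes
\begin{align}
V&=D-\sum_j(K_j+K_j^\dg),\qquad K_j=p_j^{\dg2}q_j^2,\nonumber\\
D&=\sum_j\big(p_j^{\dg2}p_j^2+q_j^{\dg2}q_j^2+4p_j^\dg p_j\,q_j^\dg q_j\big).\label{V}
\end{align}
The operator $K_j$ moves a pair from plaquette $j-1$ to plaquette $j$. Every $(-1)^{N_j}$ is therefore conserved \cite{Tovmasyan}, and we speak of even and odd plaquettes.

Let $\C$ be the span of the Fock states with all $N_j\le1$. It consists of the sectors with as many odd plaquettes as bosons. Since $K_j$ and $K_j^\dg$ annihilate $\C$, each $N_j$ is conserved there. An empty plaquette decouples its two sides, so it suffices to solve a string of singly occupied plaquettes $1,\dots,M$, which covers $L=M+1$ rungs. If the ladder starts at rung 1, then $q_1$ is the single-particle topological edge mode, and we allow it an occupation $e\in\{0,1\}$. For a bulk string $e=0$.

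Singly occupied flat-band dimers of spinless fermions are known to form Ising chains \cite{Vakulchyk}, and the same idea applies here. Let $Z_j=1$ if rung $j$ holds one boson and $Z_j=-1$ if it holds zero or two. Given $e$, the values $Z_1,Z_2,\dots$ successively fix the position of each boson. This identifies the $2^M$ states of the string with the spin configurations obeying $\prod_jZ_j=(-1)^{e+1}$. Tunneling in plaquette $j$ flips $Z_j$ and $Z_{j+1}$. Each doubly occupied rung costs $U$, and their number minus the number of empty rungs is $e-1$. In terms of Pauli matrices $X_j,Y_j,Z_j$,
\begin{align}
H^{(e)}&=H_I+(M-1+2e)g,\nonumber\\
H_I&=2J\sum_{j=1}^{M}X_jX_{j+1}-g\sum_{j=1}^{L}Z_j.\label{Ising}
\end{align}
This chain is solved by the Majorana operators $\alpha_j=Z_1\cdots Z_{j-1}X_j$ and $\beta_j=Z_1\cdots Z_{j-1}Y_j$ \cite{Pfeuty,Kitaev}, which obey
\begin{align}
[H_I,\alpha_j]&=-2i(g\beta_j+2J\beta_{j-1}),\nonumber\\
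[H_I,\beta_j]&=2i(g\alpha_j+2J\alpha_{j+1}),\label{Maj}
\end{align}
with $\beta_0=\alpha_{L+1}=0$. Standing waves $\sin jk$ give the mode energies and their quantization condition,
\begin{gather}
\varepsilon_k=\sqrt{16J^2+U^2/4+4JU\cos k},\label{eps}\\
\frac{U\sin(L+1)k+8J\sin Lk}{\sin k}=0.
\end{gather}
The latter is a polynomial equation of degree $L$ in $\cos k$, and $k$ may be complex. For $U>0$ no $\varepsilon_k$ vanishes, so the quasiparticle vacuum has $\prod_jZ_j=1$, as it does at $J=0$. The $2^M$ energies are thus
\begin{equation}
E^{(e)}=\frac U4(M-1+2e)+\sum_k\varepsilon_k\Big(n_k-\frac12\Big),\label{spec}
\end{equation}
with $n_k\in\{0,1\}$ and $\sum_kn_k\equiv e+1\pmod2$. Reversing the sign of $U$ reverses the spectrum. For $(M,e)=(2,0)$ these are the four flat two-body bands of Ref.~\cite{Pelegri}. For $(1,1)$ they are its edge energies $(U\pm\sqrt{U^2+16J^2})/2$.

\subsection{Edge states}

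The two occupations of the edge mode are the two parity sectors of the same chain, and $q_1^\dg$ acts between them as $\alpha_1$. The Ising edge operator \cite{Kitaev,Fendley},
\begin{equation}
\Gamma=\mathcal N\sum_{j=1}^Lc^{\,j-1}\alpha_j,\qquad c=-\frac{U}{8J},
\end{equation}
therefore adds one dressed boson to the boundary. Here $\mathcal N\le1$ is fixed by $\Gamma^2=1$. Equation~\eqref{Maj} gives $[H_I,\Gamma]=-2ig\mathcal Nc^M\beta_L$. As $\Gamma$ maps one sector unitarily onto the other, Weyl's inequality for the ordered eigenvalues yields
\begin{equation}
\Big|E_n^{(1)}-E_n^{(0)}-\frac U2\Big|\le\frac{|U|}{2}\Big|\frac{U}{8J}\Big|^M\label{pairing}
\end{equation}
for every $n$. For $|U|<8J$ a boson can thus be added to any eigenstate of a long string at an energy cost exponentially close to $U/2$.

This threshold is sharp. Averaged over the $e=0$ states, $\langle q_1(t)q_1^\dg\rangle$ equals $e^{-iUt/2}$ times the coefficient of $\alpha_1$ in $\alpha_1(t)$. The parity projection drops out because $\prod_jZ_j$ times a Majorana bilinear is traceless for $L\ge2$. By Eq.~\eqref{Maj}, this coefficient is the return amplitude at the end of a chain with alternating hoppings $U/2$ and $4J$. For $M\to\infty$ and $U\ne0$ the only possible bound state of that chain is the zero mode $c^{\,j-1}$. The edge spectral function therefore has a delta peak at $U/2$ with weight $1-(U/8J)^2$ for $|U|<8J$, and no delta peak for $|U|\ge8J$.

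\section{Aharonov-Bohm caging}\label{caging}

We call a nonzero state $\psi$ of $N\ge1$ bosons \emph{caged} if $e^{-iHt}\psi$ has no particle outside a fixed finite set of rungs at any time. Its orbit then spans a finite-dimensional invariant space. Hence $\psi$ is caged if and only if it is a finite sum of finitely supported eigenstates.

\medskip\noindent\textbf{Theorem.} \textit{Let $U\neq0$.}

\textit{(a) If $\sin2\theta\neq0$, no state is caged.}

\textit{(b) If $\sin\theta=0$, the caged states are the finite superpositions of $r_{j_1}^\dg\cdots r_{j_N}^\dg\ket0$ with distinct $j_1,\dots,j_N$.}

\textit{(c) If $\cos\theta=0$, every state in $\C$ is caged for all $U$. Any other state is caged for at most finitely many $U$.}

\textit{(d) If $\cos\theta=0$ and $N\le3$, every caged state lies in $\C$. For each $N\ge4$ this is false at $U=6J$.}

\textit{(e) Let $\cos\theta=0$, fix $U$, and give plaquette $j$ its own tunneling rate $J_j$. For almost every $(J_1,\dots,J_S)$, all states caged in plaquettes $1,\dots,S$ lie in $\C$.}

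\subsection{Away from the flat-band limit}

We first prove (a) and (b), so that $\cos\theta\ne0$. If an operator $O$ annihilates an eigenstate, so does $[O,H]$. From Eq.~\eqref{Hrot},
\begin{align}
[p_j,H]&=2J(q_{j+1}+\cos\theta\,p_{j-1})\nonumber\\
&\quad+2g(p_j^\dg A_j+r_j^\dg B_j),\label{c1}\\
[r_j,H]&=2J\sin\theta\,p_{j-1}+2g(p_j^\dg B_j-r_j^\dg A_j),\label{c2}\\
[p_j,[p_j,H]]&=2gA_j.\label{c3}
\end{align}
Let $\psi$ be a finitely supported eigenstate of energy $E$, and let $R$ be its rightmost occupied rung. Equation~\eqref{c1} at $j=R+1$ gives $p_R\psi=0$. Then $B_R\psi=0$, and $A_R\psi=0$ by Eq.~\eqref{c3}. Equation~\eqref{c1} at $j=R$ now gives $p_{R-1}\psi=0$, and so $[r_R,H]\psi=0$ by Eq.~\eqref{c2}.

Since rung $R$ is occupied, $r_R\psi\neq0$. It is therefore a finitely supported eigenstate with one boson fewer and the same energy. Repeating this step down to the vacuum shows that $E=0$ and that there is a finitely supported single-particle zero mode. The single-particle Bloch matrix has determinant $-4J^2\sin^2\theta$ at every momentum, so this requires $\sin\theta=0$. This proves (a).

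If $\sin\theta=0$, then $q_j=\pm p_j$. By Eqs.~\eqref{c1} and \eqref{c3}, $p_{j+1}\psi=p_j\psi=0$ implies $r_j^2\psi=0$ and $p_{j-1}\psi=0$. By induction all $p_j$ and $r_j^2$ annihilate $\psi$. Conversely, $H$ annihilates every such state. This proves (b).

In particular, the strong-coupling cages of doublons at $\theta=\pi/4$ and of trions at $\theta=\pi/6$ \cite{Zurita,Pelegri} cannot be made exact at any finite $U$, whatever the initial state and however large the cage.

\subsection{Flat-band limit}

Parity projections commute with $H$ and preserve finite support, so we may treat each parity sector separately.

\medskip\noindent\textbf{Lemma 1.} \textit{Let $U\ne0$ and let $\psi$ be a finitely supported eigenstate with definite parities. If $i$ is its rightmost occupied plaquette, then}
\begin{equation}
q_{i+1}^2\psi=p_iq_{i+1}\psi=0,\label{wall}
\end{equation}
\textit{and plaquette $i$ is odd. The mirror statement holds on the left.}

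\medskip\noindent\textit{Proof.} The part of $H\psi$ that occupies plaquette $i+1$ is $-gK_{i+1}\psi$, so $q_{i+1}^2\psi=0$. Only tunneling can then put a second boson in $q_{i+1}$, which gives $0=q_{i+1}^2H\psi=4Jp_iq_{i+1}\psi$. If plaquette $i$ were even, Eq.~\eqref{wall} would imply $q_{i+1}\psi=0$. Then $0=q_{i+1}H\psi=2Jp_i\psi$, and the plaquette would be empty. \hfill$\square$

\medskip
Lemma 1 shows that a cage always ends at the outermost odd plaquettes, so its extent does not depend on $U$. We use it to prove (c) in Appendix~\ref{appA} and (e) in Appendix~\ref{appB}.

For (d), note that a sector outside $\C$ with $N\le3$ has either no odd plaquette, or three bosons and one odd plaquette. Lemma 1 excludes the first case. In the second it puts all three bosons on the odd plaquette with at most one in each of its two modes, which is impossible.

For $N=4$, write $x_j=p_j^\dg$ and $y_j=q_{j+1}^\dg$, and set $\xi=y_1-x_1$ and $\eta=x_3-y_3$. Consider
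\begin{align}
\ket{\Psi_4}&=(F_{\rm R}+F_{\rm L}+F_0)\ket0,\label{four}\\
F_{\rm R}&=\xi\,[x_3^3+y_2^2(x_3+2y_3)],\nonumber\\
F_{\rm L}&=\eta\,[y_1^3+x_2^2(y_1+2x_1)],\nonumber\\
F_0&=-2x_2y_2\,\xi\eta.\nonumber
\end{align}
We take $2J=1$ and $g=3/4$, that is, $U=6J$. Annihilation operators act on these polynomials as derivatives, and we find
\begin{align*}
H_JF_{\rm R}&=\xi[-x_3^3+3x_3^2y_3+y_2^2\eta+2x_2y_2(x_3+2y_3)],\\
VF_{\rm R}&=4\xi[x_3^3-x_3^2y_3+y_2^2(x_3+y_3)].
\end{align*}
Treating the other two terms in the same way,
\begin{align*}
(H-2)F_{\rm R}&=2y_2^2\xi\eta+2x_2y_2\,\xi(x_3+2y_3),\\
(H-2)F_{\rm L}&=2x_2^2\xi\eta+2x_2y_2\,\eta(y_1+2x_1),\\
(H-2)F_0&=-2(x_2^2+y_2^2)\xi\eta\\
&\quad+x_2y_2(8\xi\eta-6y_1\eta-6\xi x_3).
\end{align*}
These add up to zero, so $\ket{\Psi_4}$ is an exact eigenstate of energy $4J$. It has four bosons but only two odd plaquettes, and is thus orthogonal to $\C$. Its extra pair is confined purely by interference. Adding distant single bosons in flat-band eigenstates gives examples for every $N>4$, which completes the proof of (d).

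\subsection{Many-body caging dynamics}

The two-boson state of Ref.~\cite{Pelegri} is
\begin{equation}
\tfrac12(a_j^{\dg2}+b_j^{\dg2})\ket0=p_j^\dg q_j^\dg\ket0,\qquad\theta=\pi/2.
\end{equation}
It has one boson in each of the plaquettes $j-1$ and $j$. That work loaded it on every rung, every second rung or every third rung, and simulated the dynamics at $\theta=0$ and $\pi/4$. At $\theta=\pi/2$ we can make exact statements about all three patterns.

A finite block of two or more consecutive loaded rungs lies outside $\C$, and by (c) it leaks for all but finitely many $U$. The other two patterns lie in $\C$ and are caged for all $U$. On $\C$ the operator $a_j^2$ is proportional to $p_jq_j$, which lowers $N_{j-1}$ and $N_j$ by one. For these two patterns we therefore have $\langle a_i^{\dg2}a_j^2\rangle=0$ for all $i\neq j$ and all times.

Loading every third rung gives independent strings with $M=2$. Loading every second rung gives one interacting string with all $Z_j=-1$, so its evolution is an Ising quench from a polarized state \cite{Barouch}. The fraction $n_D$ of bosons on doubly occupied sites is the density of Jordan-Wigner fermions. In an infinite string each pair of momenta $(k,-k)$ is a two-level system, initially full, with splitting $2\varepsilon_k$ and coupling $4J\sin k$. The Rabi formula gives
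\begin{equation}
n_D(t)=1-\frac{16J^2}{\pi}\int_0^\pi dk\,\frac{\sin^2k}{\varepsilon_k^2}\sin^2\varepsilon_kt.
\end{equation}
At long times $n_D\to3/4$ for $0<|U|\le8J$, and $n_D\to1-16J^2/U^2$ for $|U|\ge8J$. The kink occurs exactly where the edge peak disappears.

\section{Conclusion}\label{concl}

We have found all states of the Creutz ladder that are perfectly caged for arbitrary interaction strength. They exist only at flux $0$ or $\pi$ modulo $2\pi$. At flux $\pi$ they are the states with at most one boson per plaquette, whose spectrum, edge modes and dynamics are exactly solvable. From four particles on, a tuned interaction can produce further cages that the local parities do not explain.

We have not listed all such additional cages of the uniform ladder at flux $\pi$. In particular, part (c) concerns a fixed initial state, and does not exclude caged states with $N\ge4$ that must be readjusted as $U$ varies. Part (e) shows that no cage outside $\C$ survives a generic modulation of the tunneling rates.

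\appendix

\section{Escape of pairs through occupied plaquettes}\label{appA}

Here we prove part (c). States in $\C$ are caged because all $N_j$ are conserved. For the converse, suppose that a nonzero $\psi$, in a parity sector outside $\C$, is caged for infinitely many $g$. We set $2J=1$ and define
\begin{equation}
G=(z-H_J)^{-1},\qquad\Phi_n=(GV)^nG\psi.
\end{equation}
Each $\Phi_n$ is finitely supported and rational in $z$. Its coefficient of $z^{-k-1}$ at large $z$ is the coefficient of $g^n$ in $H^k\psi$. Fix a plaquette $R$ far to the right of all odd plaquettes. By Lemma 1, the part of $H^k\psi$ that occupies $R$ vanishes for infinitely many $g$. It is a polynomial in $g$, so it vanishes identically. Hence no $\Phi_n$ occupies $R$.

The \emph{front} of a Fock state is its rightmost plaquette with at least two bosons. Let $\Pi_i$ project on front $i$. The operator $G$ preserves the front, while $V$ raises it by at most one, with
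\begin{equation}
\Pi_{i+1}V\Pi_i=-K_{i+1}\Pi_i.\label{front}
\end{equation}
We label the plaquettes so that the largest front in $\psi$ is $0$. Every plaquette $j>0$ is then either empty or singly occupied in $\psi$, according to its parity.

\subsection{Transmission amplitudes}

Consider one plaquette with modes $p,q$ and tunneling $h=p^\dg q+q^\dg p$. A pair crosses it, when empty, with amplitude
\begin{equation}
\bra0q^2(w-h)^{-1}p^{\dg2}\ket0=f(w)=\frac{4}{w(w^2-4)}.
\end{equation}
With three bosons, $h$ is a four-site chain with hoppings $\sqrt3,2,\sqrt3$ and characteristic polynomial $\Delta(w)=(w^2-1)(w^2-9)$. Inverting $w-h$ gives, in the one-boson basis $p^\dg\ket0,q^\dg\ket0$,
\begin{equation}
q^2(w-h)^{-1}p^{\dg2}=\frac4{\Delta(w)}\begin{pmatrix}3w&w^2\\9&3w\end{pmatrix}.
\end{equation}
Between the states $\ket\sigma=(p^\dg+\sigma q^\dg)\ket0/\sqrt2$ of energy $\sigma=\pm1$, the amplitude for $\sigma\to\tau$ is
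\begin{equation}
T_{\tau\sigma}(w)=\frac{2(w+3\tau)}{\Delta(w)}\;\sigma(w+3\sigma).\label{T}
\end{equation}
This matrix has rank one, so one channel is blocked. The next lemma shows that a pair which passes one odd plaquette cannot be blocked by the later ones at all energies.

\medskip\noindent\textbf{Lemma 2.} \textit{Let $W(z)$ be a finitely supported rational vector in our sector with front $i$, with $N_i=3$ and $q_{i+1}^2W=0$. If $K_RG\cdots K_{i+2}GK_{i+1}GW=0$, then $K_{i+1}GW=0$.}

\medskip\noindent\textit{Proof.} We expand the plaquettes to the left of $i$ in eigenstates of $H_J$. They are never acted on and only shift $z$, so we fix their state. Number the remaining odd plaquettes $k=1,2,\dots$, starting with $i$. By assumption
\[
W=p_i^{\dg2}\sum_{\boldsymbol\sigma}s_{\boldsymbol\sigma}(z)\ket{\sigma_1\sigma_2\cdots}.
\]
Let $\tau_k$ be the state left behind in the $k$th odd plaquette. The pair crosses it with amplitude $T_{\tau_k\sigma_k}(w_k)$, where
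\[
w_k=z-\sum_{k'<k}\tau_{k'}-\sum_{k'>k}\sigma_{k'}.
\]
By Eq.~\eqref{T}, the total amplitude just after this crossing is $2(w_k+3\tau_k)Q_k/\Delta(w_k)$, with $Q_k$ independent of $\tau_k$. In particular,
\begin{equation}
Q_1=\sum_{\sigma_1}\sigma_1(w_1+3\sigma_1)s_{\boldsymbol\sigma}.\label{Q1}
\end{equation}

Suppose that $d\ge0$ empty plaquettes separate the odd plaquettes $k$ and $k+1$. Fix all labels except $\tau=\tau_k$ and $\sigma=\sigma_{k+1}$. Then $w_k=y-\sigma$ and $w_{k+1}=y-\tau$, where $y$ is $z$ shifted by a constant. We obtain
\begin{align}
Q_{k+1}(\tau)&=\sum_\sigma\Lambda_{\tau\sigma}\frac{2\sigma Q_k(\sigma)}{\Delta(y-\sigma)},\\
\Lambda_{\tau\sigma}&=(y-\tau+3\sigma)(y-\sigma+3\tau)f(y-\tau-\sigma)^d.\nonumber
\end{align}
The determinant of this $2\times2$ matrix is
\begin{align}
\det\Lambda={}&(y^2-4)^2[f(y-2)f(y+2)]^d\nonumber\\
&-(y^2-16)^2f(y)^{2d}.
\end{align}
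As $y\to4$ the second term tends to zero and the first does not. Thus $\Lambda$ is invertible over the rational functions, and $Q_{k+1}=0$ implies $Q_k=0$. Beyond the last odd plaquette the amplitudes only acquire nonzero factors $f$. The hypothesis therefore makes the last $Q_k$ vanish, and hence $Q_1=0$. \hfill$\square$

\subsection{Leading order}

By Eq.~\eqref{front}, the condition $\Pi_R\Phi_R=0$ reads
\begin{equation}
K_RG\cdots K_2GK_1G\psi=0.\label{lead}
\end{equation}
Write $m=p_0$ and $q=q_1$ for the modes of plaquette $0$, and let $u_\pm=(m\pm q)/\sqrt2$. The three terms of $q^2=(u_+^2-2u_+u_-+u_-^2)/2$ lower $H_J$ by $2$, $0$ and $-2$. The component of $q^2G\psi$ along an eigenstate of $H_J$ with energy $\epsilon$ is therefore $P(x)f(x)$, where $x=z-\epsilon$ and $P$ is a polynomial of degree at most two. Its three residues show that $P$ determines, and is determined by, the corresponding components of $m^2\psi$, $mq\psi$ and $q^2\psi$. Since $\Pi_0\psi\neq0$, some $P$ is nonzero.

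If no odd plaquette lies to the right of $0$, Eq.~\eqref{lead} makes every $P$ vanish, a contradiction. Otherwise let $d+1$ be the first one. Fix all labels except its state $\sigma$. The amplitude arriving there is $s_\sigma=f(w-\sigma)^{d+1}P_\sigma(w-\sigma)$, with $w=w_1$. Lemma 2 gives $Q_1=0$. Using $f(w-\sigma)=4/[(w^2-1)(w-3\sigma)]$ in Eq.~\eqref{Q1}, we get
\begin{equation}
(w+3)^{d+2}P_+(w-1)=(w-3)^{d+2}P_-(w+1).
\end{equation}
For $d\ge1$ the degree bound forces $P_\pm=0$, again a contradiction. So $d=0$, and the solutions are the multiples of $P_\sigma(x)=(x-2\sigma)^2$.

Let $l=p_1$ and $\rho=q_2$ be the modes of plaquette $1$. This solution is produced by the three-boson operator
\begin{equation}
\zeta^\dg=(q^{\dg2}+3m^{\dg2})\,l^\dg-4m^\dg q^\dg\rho^\dg.
\end{equation}
Indeed, $q^{\dg2}$, $m^\dg q^\dg$ and $m^{\dg2}$ give $P=(x^2-2)/2$, $x/2$ and $1$, respectively, and $x^2-2+6-4\sigma x=(x-2\sigma)^2$.

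Now write $\psi=l^\dg\chi+\rho^\dg\phi$. Collecting the multiples for all choices of the fixed labels into a vector $\kappa\ne0$, we have
\begin{gather*}
q^2\chi=2\kappa,\qquad m^2\chi=6\kappa,\qquad mq\phi=-4\kappa,\\
mq\chi=m^2\phi=q^2\phi=0.
\end{gather*}
Applying $m$ and $q$ to $mq\chi=0$ gives $q\kappa=m\kappa=0$. It follows that
\begin{equation}
\psi=\zeta^\dg\kappa+\psi_0,\label{resid}
\end{equation}
where $\kappa$ has $N_0=N_1=0$ and $\psi_0$ has $N_0\le1$. Plaquette $0$ is thus even, so $\psi_0$ has $N_0=0$. We have also shown that $K_2\Phi_1=0$.

\subsection{Next order}

It remains to exclude Eq.~\eqref{resid}. Since $K_2\Phi_1=0$, the front of $\Phi_n$ is at most $n-1$ for $n\ge2$. The condition $\Pi_R\Phi_{R+1}=0$ becomes
\[
K_RG\cdots K_2GW=0,\qquad W=\Pi_1V\Phi_1.
\]
We check that $W$ satisfies the assumptions of Lemma 2 with $i=1$. This is clear for its part $-K_1\Pi_0\Phi_1$. The rest comes from $\Pi_1\Phi_1$, which has $N_0=0$, $N_1=3$ and $N_2\le1$, and is annihilated by $\rho^2$. No pair can enter plaquette $1$ from either side, so $\Pi_1V$ leaves its occupations unchanged. Lemma 2 then gives $\rho^2\Phi_2=0$.

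The coefficient of $z^{-5}$ in $\Phi_2$ is the sum of all orderings of two factors $V$ and two factors $H_J$, applied to $\psi$. We compute its component with $N_0=0$ and plaquette $1$ in the state $l^\dg\rho^{\dg2}$, which must vanish.

Reaching this component from $\psi_0$, or from the term $m^{\dg2}l^\dg$, takes at least three tunneling events, so neither contributes. For the other terms, one factor $V$ must act as $-K_1$ and the other must preserve $N_0$ and $N_1$. Omitting this second factor and all daggers, there are three routes:
\begin{center}
\begin{tabular}{lr}
\hline
Route&Weight\\\hline
$q^2l\to l^3\to l^2\rho\to l\rho^2$&$-12$\\
$q^2l\to q^2\rho\to l^2\rho\to l\rho^2$&$-4$\\
$mq\rho\to q^2\rho\to l^2\rho\to l\rho^2$&$16$\\\hline
\end{tabular}
\end{center}
The weights include the coefficients in $\zeta^\dg$, and they sum to zero.

The second $V$ is inserted at one of the four stages of a route. Its terms that do not involve $m,q,l,\rho$ act identically on all routes and cancel. So do the insertions at the last two stages. Let $n=q_0^\dg q_0$ and $n'=p_2^\dg p_2$. The remaining terms of $D$ equal $10$, $6$, $2+4n'$ and $4n+4n'$ on $q^2l$, $l^3$, $q^2\rho$ and $mq\rho$, respectively. The component is therefore
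\begin{align}
&\big[-12\cdot16-4(12+4n')+16(2+4n+8n')\big]\kappa\nonumber\\
&\qquad=-16\,(13-4n-7n')\,\kappa.
\end{align}
The equation $4n+7n'=13$ has no solution in nonnegative integers, so this vanishes only if $\kappa=0$. This contradiction proves (c). \hfill$\square$

\section{Generic tunneling rates}\label{appB}

Here we prove part (e). Let $H_S$ be the Hamiltonian obtained by keeping only the terms within plaquettes $1,\dots,S$. An eigenstate caged there is an eigenvector of $H_S$ annihilated by $q_{S+1}^2$.

Fix $N$ and $g\ne0$. We claim that there are rates $J_1,\dots,J_S>0$ with the following property. For both $\mu=0$ and $\mu=2g$, every eigenvector of $H_S+\mu q_{S+1}^\dg q_{S+1}$ that has at most $N$ bosons and is annihilated by $q_{S+1}^2$ lies in $\C$.

We use induction on $S$, the case $S=0$ being trivial. Fix suitable $J_1,\dots,J_{S-1}$. Write $\lambda=2J_S$, $l=p_S$, $\rho=q_{S+1}$, $q=q_S$ and $n=q^\dg q$, with $q=0$ if $S=1$. Suppose that there are normalized counterexamples $\psi$, of energy $E$, along a sequence $\lambda\to\infty$. We may assume that they share $\mu$, the particle number and a parity sector outside $\C$.

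As in Lemma 1, $l\rho\psi=0$, and plaquette $S$ is odd or empty. If it is empty, the $l^{\dg2}$ component of the eigenvalue equation gives $q^2\psi=0$, contradicting the induction hypothesis. So it is odd, and $\psi=\rho^\dg\phi+\sum_kl^{\dg(2k+1)}\chi_k$, with $\phi$ and $\chi_k$ supported on the other plaquettes. The components $\rho^\dg l^{\dg2k}$ of the eigenvalue equation give $\chi_k=0$ for $k\ge2$. The components $\rho^\dg$, $l^\dg$, $\rho^\dg l^{\dg2}$ and $l^{\dg3}$ read
\begin{align}
(H_{S-1}+\mu-E)\phi+\lambda\chi_0&=0,\label{b1}\\
(H_{S-1}+4gn-E)\chi_0+\lambda\phi&=6gq^{\dg2}\chi_1,\label{b2}\\
3\lambda\chi_1&=gq^2\phi,\label{b3}\\
(H_{S-1}+12gn+6g-E)\chi_1&=gq^2\chi_0.\label{b4}
\end{align}
Equation~\eqref{b3} gives $\chi_1=O(1/\lambda)$, and Eqs.~\eqref{b1} and \eqref{b2} give $(\lambda\mp E)(\phi\pm\chi_0)=O(1)$. Along a subsequence there is therefore a sign $\sigma$ such that $E-\sigma\lambda\to E_*$, $\phi\to\phi_*\neq0$ and $\chi_0\to\sigma\phi_*$.

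By Eq.~\eqref{b3}, $\lambda\chi_1\to gq^2\phi_*/3$, while by Eq.~\eqref{b4}, $\lambda\chi_1\to-gq^2\phi_*$. Hence $q^2\phi_*=0$. Adding Eq.~\eqref{b1} to $\sigma$ times Eq.~\eqref{b2} and taking the limit gives
\[
(H_{S-1}+2gn)\phi_*=(E_*-\mu/2)\phi_*.
\]
But $\phi_*$ has more bosons than odd plaquettes, which contradicts the induction hypothesis. The claim thus holds for all sufficiently large $J_S$.

Finally, consider the common kernel of the operators $q_{S+1}^2H_S^k$ in the $N$-boson space, with $k\ge0$ smaller than the dimension of that space. It always contains the $N$-boson states of $\C$ on these plaquettes. It is invariant under $H_S$, and is thus spanned by eigenvectors annihilated by $q_{S+1}^2$. At the rates just constructed it therefore contains nothing else. The matrix elements of these operators are polynomials in the $J_j$, so the same holds outside the zero set of a nonzero polynomial. The union of these sets over $N$ has measure zero, which proves (e). \hfill$\square$

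\end{document}
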